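# A short proof of Kawachi's freeness theorem on a normal surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kawachi gave a criterion of Reider type for an adjoint linear system on a normal surface to be free at a given point. We derive it directly from Riemann–Roch, Kawamata–Viehweg vanishing and the Hodge index theorem. One argument covers all points, and it uses no Zariski decomposition, no vector bundles and no classification of singularities.

## Introduction

All surfaces are complete and defined over an algebraically closed field of characteristic $0$. On a normal surface, pull-backs and intersection numbers are taken in the sense of Mumford.

A base point of a sufficiently positive adjoint system lies on a curve of small degree. The first general result of this kind is Reider's.

**Theorem [R].** *Suppose that $D$ is nef on a smooth surface $Y$ and $D^2\ge5$. Then each base point of $|K_Y+D|$ lies on an effective divisor $E$ with $(DE,E^2)=(0,-1)$ or $(1,0)$.*

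Sakai [S] obtained a version for normal surfaces, with bounds that grow as the singularities get worse. Kawachi [K] replaced these by bounds that depend only on the point in question. To state them, we need some notation. For a resolution $f\colon X\to Y$ put $\Delta=f^*K_Y-K_X$, and let $\Delta_x$ be the part of $\Delta$ lying over a point $x$.

**Definition.** The point $x$ is *log terminal* if all coefficients of $\Delta_x$ are less than $1$ for some resolution whose exceptional locus has normal crossings.

In [K] it is also required that $K_Y$ be $\mathbb Q$-Cartier at $x$. This follows from the condition above ([KoM, Proposition 4.11] or [Ma, (1.7)]), so the two definitions agree. Put

$$
\delta_x=\begin{cases}
4&\text{if $x$ is smooth,}\\
-(Z-\Delta_x)^2&\text{if $x$ is singular and log terminal,}\\
0&\text{otherwise.}
\end{cases}
$$

In the second line $f$ is the minimal resolution and $Z$ is the fundamental cycle of $x$. We give a new proof of the main theorem of [K], which also appears as [KM, Theorem 2].

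**Theorem.** *Suppose that $D$ is a nef divisor on a normal surface $Y$, that $K_Y+D$ is Cartier, and that $x$ is a base point of $|K_Y+D|$ with $D^2>\delta_x$. Then $x$ lies on a non-zero effective divisor $E$ satisfying*

$$
0\le DE<\frac{\delta_x}2,\qquad
DE-\frac{\delta_x}4\le E^2\le\frac{(DE)^2}{D^2},\qquad
E^2<0\ \text{ if }DE=0 .
$$

**Corollary.** *Suppose that $D$ is nef, $K_Y+D$ is Cartier and $D^2>\delta_x$. If $DC\ge\delta_x/2$ for every irreducible curve $C$ through $x$, then $|K_Y+D|$ is free at $x$. The condition on curves is automatic when $x$ is not log terminal.*

The proof in [K] treats the three kinds of points separately, and obtains $DE<\delta_x/2$ by going through the classification of log terminal singularities. It follows the method of Miyaoka [Mi] and Sakai [S], which was developed further in [KM], [YZZ] and [En]. The shortest account of this method known to us is [YZ, §§3–4], written for smooth surfaces. One takes the Zariski decomposition of a big divisor $L$ on a blow-up and finds a divisor $B$ inside its negative part. One then proves that $L-2B$ is big, pushes this down, and applies Ramanujam's connectedness lemma. Enokizono [En] treats normal surfaces by constructing an integral Zariski decomposition and proving a vanishing theorem for it. Langer [L] uses instead the instability of rank two sheaves.

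Our proof omits the Zariski decomposition, the bigness of $L-2B$ and the connectedness lemma. We start from an *arbitrary* decomposition into an ample and an effective part, and take a minimal divisor for which $H^1$ vanishes. Minimality itself supplies the negativity for which the Zariski decomposition was needed. It leads to the inequality

$$
E^2\ \ge\ 2t\,DE-t^2\delta_x\qquad(t\ge\tfrac12),
$$

and the two bounds involving $\delta_x$ come from two values of $t$.

Several ingredients are borrowed. Removing curves one at a time while keeping $H^1=0$ goes back to [Mi] and [S], and it is phrased as a minimal choice in [YZ]. Starting from a divisor given by Riemann–Roch, and lifting a section from an isolated point, are standard in the method of [EL]; see also [F] and [La]. The cancellation of common components in (4) and the computation for $t=\frac12$ follow [K]. Lemma 2 is the classical computation behind the negative definiteness theorem of [Mu].

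In §1 we recall the standard facts and prove two elementary lemmas. In §2 we prove the theorem.

## §1 Preliminaries

Let $f\colon X\to Y$ be a resolution. Then $X$ is a smooth projective surface. We choose canonical divisors with $K_Y=f_*K_X$, so that $\Delta$ is exceptional. We write $\lfloor\ \rfloor$ and $\lceil\ \rceil$ for round-down and round-up.

By [Mu], the exceptional curves span a negative definite space orthogonal to all pull-backs, and $f^*$ preserves effectivity and nefness. A $\mathbb Q$-divisor $V$ on $X$ differs from $f^*f_*V$ by an exceptional divisor. Hence, for any divisor $D$ on $Y$,

$$
f^*D\cdot V=D\cdot f_*V,\qquad V^2\le (f_*V)^2. \tag{1}
$$

Suppose that $D^2>0$ and that $E$ is a non-zero effective divisor on $Y$. Then $f^*E$ is not numerically trivial, so the Hodge index theorem on $X$ gives

$$
E^2\le\frac{(DE)^2}{D^2},\qquad E^2<0\ \text{ if }DE=0. \tag{2}
$$

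We use the Kawamata–Viehweg theorem in the following form, a special case of the vanishing theorem used in [K]. On a surface it needs no normal crossing hypothesis.

**Theorem** ([EL, Lemma 1.1], [La, Example 9.4.12]). *If $A$ is an ample $\mathbb Q$-divisor on a smooth projective surface $X$, then $H^1(X,K_X+\lceil A\rceil)=0$.*

The first lemma records all that we use about $\delta_x$.

**Lemma 1.** *There are a resolution $f\colon X\to Y$ and an exceptional $\mathbb Q$-divisor $W$ such that $-W^2=\delta_x$ and some curve in $f^{-1}(x)$ has coefficient at least $1$ in $\Delta+W$.*

*Proof.* If $x$ is singular and log terminal, take the minimal resolution and $W=Z-\Delta_x$. If $x$ is smooth, take the minimal resolution followed by the blow-up of $x$, with exceptional curve $C$. Then $\Delta_x=-C$, and $W=2C$ works. If $x$ is not log terminal, take any resolution whose exceptional locus has normal crossings, and $W=0$. ∎

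**Lemma 2.** *Let $T\ge0$ and $N\ne0$ be $\mathbb Q$-divisors on $X$. If $TC<0$ for every component $C$ of $N$, then $N^2<0$.*

*Proof.* Write $T=\sum T_i$, where the $T_i$ are positive multiples of distinct irreducible curves. A curve with $TC<0$ is a component of $T$, so $N=\sum r_iT_i$ for some $r_i\in\mathbb Q$. Since $T_iT_j\ge0$ for $i\ne j$,

$$
N^2=\sum_{i,j}r_ir_j\,T_iT_j\le\sum_{i,j}\frac{r_i^2+r_j^2}{2}\,T_iT_j=\sum_i r_i^2\,(T\cdot T_i)<0. \qquad ∎
$$

## §2 Main result

**Theorem.** *Suppose that $D$ is a nef divisor on a normal surface $Y$, that $M=K_Y+D$ is Cartier, and that $x$ is a base point of $|M|$ with $D^2>\delta_x$. Then $x$ lies on a non-zero effective divisor $E$ satisfying*

$$
0\le DE<\frac{\delta_x}2,\qquad
DE-\frac{\delta_x}4\le E^2\le\frac{(DE)^2}{D^2},\qquad
E^2<0\ \text{ if }DE=0 .
$$

*Proof.* Take $f$ and $W$ from Lemma 1, and let $\Theta$ be the exceptional $\mathbb Q$-divisor $\Delta+W$.

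### 1. The construction of $E$

We have $(f^*D-W)^2=D^2-\delta_x>0$ and $(f^*D-W)f^*D=D^2>0$. So for a small ample $\mathbb Q$-divisor $H$, the divisor $V=f^*D-W-H$ satisfies $V^2>0$ and $V\cdot f^*D>0$. Let $m$ be large and divisible. Since $f^*D$ is nef, $h^2(mV)=h^0(K_X-mV)=0$, and Riemann–Roch gives a member $mG$ of $|mV|$. Thus

$$
f^*D-W=A+G,\qquad A\text{ ample},\quad G\ge0. \tag{3}
$$

Now $f^*M=K_X+A+G+\Theta$ is integral, so $f^*M-\lfloor G+\Theta\rfloor=K_X+\lceil A\rceil$. Consider the finite set of integral divisors $F$ with

$$
\lfloor\Theta\rfloor\le F\le\lfloor G+\Theta\rfloor,\qquad H^1(X,f^*M-F)=0 .
$$

By the vanishing theorem it contains $\lfloor G+\Theta\rfloor$. Choose a minimal element $F$, put $E=f_*F$, and write

$$
F-\Theta=N-R, \tag{4}
$$

where $N$ and $R$ are effective and have no common component. From $F-\Theta\le G$ we get $N\le G$. A non-exceptional curve has coefficient $0$ in $\Theta$ and non-negative coefficient in $F$. Hence $E$ is an effective integral divisor, and $E=f_*N$.

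### 2. The divisor $E$ passes through $x$

Since $E\ge0$ and $Y$ is normal, $\mathcal I=f_*\mathcal O_X(-F)$ is an ideal sheaf. Let $S\subset Y$ be the subscheme it defines. Outside a finite set, $S$ coincides with $E$. Moreover $x\in S$, because $F\ge\lfloor\Theta\rfloor$ has positive coefficient along a curve in $f^{-1}(x)$.

By the projection formula and the Leray spectral sequence, $H^1(Y,\mathcal I\otimes\mathcal O_Y(M))$ injects into $H^1(X,f^*M-F)=0$. So every section of $\mathcal O_S(M)$ extends to $Y$. If $x$ were an isolated point of $S$, one of these sections would be non-zero at $x$, and $x$ would not be a base point. Therefore $x\in\operatorname{Supp}E$. In particular $E\ne0$ and $N\ne0$.

### 3. The inequalities

Put $L=f^*M-K_X-F=A+G-N+R$, and let $C$ be a component of $N$. The coefficient of $C$ in $F$ exceeds its coefficient in $\Theta$, so $F-C\ge\lfloor\Theta\rfloor$. By the minimality of $F$ and Serre duality, $H^1(X,-L-C)\ne0$ while $H^1(X,-L)=0$. The exact sequence

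$$
H^0(C,\mathcal O_C(-L))\to H^1(X,-L-C)\to H^1(X,-L)
$$

shows that $\mathcal O_C(-L)$ has a non-zero section, so $LC\le0$. Since $RC\ge0$, we obtain

$$
(A+G-N)\,C\le0\quad\text{for every component $C$ of $N$.} \tag{5}
$$

As $A$ is ample, (5) allows us to apply Lemma 2 with $T=G-N$. Also, (3) and (5) give $(f^*D-W-N)N\le0$. Hence

$$
N^2<0,\qquad WN\ge DE-N^2. \tag{6}
$$

We have $DE\ge0$ because $D$ is nef. So $WN>0$ by (6). Thus $W\ne0$ and $\delta_x=-W^2>0$.

Let $t\ge\frac12$ be rational. Since $f_*(N+tW)=E$, (1) and (6) give

$$
\begin{aligned}
E^2\ \ge\ (N+tW)^2&=N^2+2t\,WN-t^2\delta_x\\
&\ge(1-2t)N^2+2t\,DE-t^2\delta_x\\
&\ge 2t\,DE-t^2\delta_x .
\end{aligned}
$$

For $t=\frac12$ this reads $E^2\ge DE-\delta_x/4$. If $DE\ge\delta_x/2$, we could take $t=DE/\delta_x$ and get

$$
E^2\ge\frac{(DE)^2}{\delta_x}>\frac{(DE)^2}{D^2},
$$

contrary to (2). Hence $DE<\delta_x/2$. The two remaining assertions are (2). ∎

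*Proof of the Corollary.* If $x$ were a base point, a component $C$ of $E$ through $x$ would satisfy $DC\le DE<\delta_x/2$, since $D$ is nef. ∎

**Remark.** The proof remains valid with $-W^2$ in place of $\delta_x$, for any resolution and any exceptional $\mathbb Q$-divisor $W$ such that $\Delta+W$ has a coefficient at least $1$ over $x$. For example, at a rational double point of type $E_8$ one may take $W=Z/6$, which replaces $\delta_x=2$ by $1/18$. For refinements of this kind see [L] and [En].
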